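\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\bW}{\mathbf W}

\begin{document}
\title[Shocks from arbitrarily small data]{Shocks from arbitrarily small data for hyperbolized compressible Navier-Stokes equations without shear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

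\begin{abstract}
We study a three-dimensional compressible fluid with Cattaneo heat conduction, a Maxwell law for the bulk stress, and no shear viscosity. Every sound wave is damped in this model, and small one-dimensional solutions are global. We prove that small three-dimensional solutions need not be. On $\RR^2\times\mathbb T$, for an explicit range of the parameters and all large $s$, every $H^s$-neighborhood of the rest state contains an open set of data with finite lifespan. The obstruction is a shock: the divergence of the velocity tends to $-\infty$ in a region where the amplitude stays small and the vorticity stays bounded. The flow first creates a thin shear layer, whose instability radiates sound that steepens before it can be damped.

\noindent{\bf AMS classification code}: 35 L 60, 35 B 44, 35 L 67, 76 E 05
\end{abstract}
\maketitle

\section{Introduction}
If the heat flux obeys Cattaneo's law and the bulk stress obeys Maxwell's law, a compressible fluid in three dimensions is described by
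\begin{align}\label{sys}
\begin{cases}
\partial_t\rho+\di(\rho u)=0,\\
\rho D_tu+\nabla p=\mu\di\Sigma+\nabla S,\\
\rho D_te+p\di u+\di q=\mu\,\Sigma:\nabla u+S\di u,\\
\tau_1D_tq+q+\kappa\nabla\theta=0,\\
\tau_3D_tS+S=\lambda\di u.
\end{cases}
\end{align}
Here $D_t=\partial_t+u\cdot\nabla$ and $\Sigma=\nabla u+\nabla u^T-\frac23\di u\,I$. The unknown $V=(\rho,u,\theta,q,S)$ consists of density, velocity, temperature, heat flux and bulk stress. Internal energy and pressure are
\begin{align*}
e=C_v\theta+\frac{\tau_1}{\kappa\rho\theta}|q|^2+\frac{\tau_3}{2\lambda\rho}S^2,\qquad
p=R\rho\theta-\frac{\tau_1}{2\kappa\theta}|q|^2-\frac{\tau_3}{2\lambda}S^2 .
\end{align*}
The constants $C_v,R,\kappa,\lambda,\tau_1,\tau_3$ are positive, and $\mu\ge0$ is the shear viscosity. We write $\bar V=(1,0,1,0,0)$ for the rest state.

The multi-dimensional model is due to Hu and Racke \cite{HR}. For $\mu>0$ they proved that small $H^3$-perturbations of $\bar V$ exist globally. For $\mu=0$ they showed that the system is hyperbolic and locally well-posed, and that certain large data blow up. This leaves open whether the purely hyperbolic model has a small-data theory: \emph{if $\mu=0$, are all sufficiently small smooth solutions global?}

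There is evidence for a positive answer. Small one-dimensional solutions are global \cite{HR1}. In three dimensions the linearized system damps everything except the solenoidal part of $u$. Thus the Shizuta-Kawashima condition \cite{SK}, which underlies the general theory \cite{Y}, fails only for a linearly degenerate field. Global existence has been proved for other systems of this kind by Zeng \cite{Ze} and by Mascia and Natalini \cite{MN}. The known blow-up theorems for relaxed fluids need large data \cite{HR,HRW} or large initial gradients \cite{Ba,Fr,Zh}.

Small data do blow up for the compressible Euler equations \cite{Si,Ch,KWYY}. There the initial sound wave steepens slowly, and this is exactly what damping prevents. Smooth solutions of the incompressible Euler equations whose vorticity blows up have recently been constructed \cite{OA,ABC}. Scaled to small size, they approximate \eqref{sys} on compact subintervals of their lifespan, where the gradient is still small. So they do not answer the question directly, and we do not use them.

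We show that the answer is negative, and that it remains so for generic data. Let $\Omega=\RR^2\times\mathbb T$ with $\mathbb T=\RR/2\pi\mathbb Z$, and assume
\begin{align}\label{hyp}
\frac{3\kappa}{\tau_1}\le C_v\Big(R+\frac{\lambda}{\tau_3}\Big).
\end{align}
This holds if the bulk viscosity is large, which is the physical motivation given in \cite{HR} for $\mu=0$. If $3\kappa\le C_v\lambda$, it holds for all $\tau_1=\tau_3>0$. Let $T(V_0)$ denote the lifespan of the $H^s$-solution with initial value $V_0$.

\begin{theorem}\label{main}
Let $\mu=0$ and assume \eqref{hyp}. There is $s_*$ such that, for every integer $s\ge s_*$ and every $\delta>0$, the ball $\{\|V_0-\bar V\|_{H^s(\Omega)}<\delta\}$ contains a non-empty open set $\mathcal O$ with the following properties.
\begin{enumerate}
\item[(i)] $T(V_0)<\infty$ for every $V_0\in\mathcal O$.
\item[(ii)] For every smooth $V_0\in\mathcal O$ there are times $t_*<T(V_0)\le T_*<\infty$ and a bounded domain of determinacy $\mathcal K\subset[t_*,T_*)\times\Omega$ in which the data $V(t_*)$ develop a shock. That is, the solution is smooth in $\mathcal K$, and
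\[
\sup_{\mathcal K}|V-\bar V|<\delta,\qquad \sup_{\mathcal K}|\curl u|<\infty,\qquad
\lim_{t\uparrow T_*}\ \inf_{x:\,(t,x)\in\mathcal K}\di u(t,x)=-\infty .
\]
\end{enumerate}
\end{theorem}

Since $\mathcal O$ is open, it contains data with $V_0-\bar V\in C_c^\infty(\Omega)$. Hence no smallness condition in any Sobolev space gives global existence when $\mu=0$. No a priori bound on the solution is assumed. To our knowledge, this is the first blow-up result for a relaxed Navier-Stokes system from data that are arbitrarily small in $H^s$ for large $s$. Its limitations are listed in Section 7.

The proof has three stages.

\emph{A shear layer.} In a flow independent of $x_3$, the component $u_3$ is passively transported, as in the examples of DiPerna and Majda \cite{DM}. A very slow vortex dipole deforms a bump of small height $a$ in $u_3$ into a layer of the same height and arbitrarily small thickness $\ell$. The dipole then leaves, and the layer persists for as long as we wish.

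\emph{Instability and sound.} On the scale $\ell$ the damping is negligible. An extremely small $x_3$-dependent change of the data excites the Kelvin-Helmholtz instability of the layer. Its Reynolds stress radiates a plane compression wave, by Lighthill's mechanism \cite{Li}. The amplitude of this wave is independent of $\ell$, and its length is of order $\ell/a$.

\emph{Steepening.} The wave forms a shock, and we show that this survives three-dimensional perturbations and weak damping.

We use several known ideas. The nonlinear instability follows Grenier's scheme \cite{Gr}, and high norms are controlled by low ones as in Guo and Strauss \cite{GS}. Eigenvalues of the finite layer are found from a singularity of a limiting trace, in the spirit of \cite{HeRW,Ro}. For the shock we unfold the singularity by a change of coordinates, following Alinhac \cite{Al}, and descend from degenerate high-order energies, following Christodoulou \cite{Ch}. The advantage of working with the fastest wave was exploited by Speck \cite{Sp} for systems of wave equations.

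Section 2 contains structural facts, including a Friedrichs symmetrizer. The layer is constructed in Section 3 and its instability is studied in Section 4. The radiated wave is computed in Section 5. Theorem \ref{main} is proved in Section 6.

We write $\|\cdot\|_k$ for the $H^k$-norm and $\|\cdot\|_{k,\ul}$ for the supremum of the $H^k$-norms over unit balls. A domain of determinacy is a space-time region with spacelike lateral boundary, so that the data on its base determine the solution in it.

\section{Symmetric form and some preliminary lemmas}
From now on $\mu=0$ and \eqref{hyp} holds. By \cite[Section 3]{HR}, the energy equation may be replaced by
\[
\rho e_\theta D_t\theta-\frac2\theta\,q\cdot\nabla\theta+\theta p_\theta\di u+\di q=\frac{2|q|^2}{\kappa\theta}+\frac{S^2}{\lambda}.
\]
Put
\[
\alpha_1=\frac\kappa{\tau_1},\quad \alpha_3=\frac\lambda{\tau_3},\quad P=p-S,\quad A=R\theta+\frac{\alpha_3+S}\rho,\quad \varsigma=S+\alpha_3\ln\rho .
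\]
Up to undifferentiated terms, $D_tP=-\rho A\di u+p_\theta D_t\theta+\theta^{-1}q\cdot\nabla\theta$. The quantities $\Pi=(P,\theta)^T$, $U=(u,q)^T$ and $\varsigma$ are coordinates near $\bar V$. In them the system reads
\begin{align}\label{S}
\bM D_t\Pi+\mathbf b\,q\cdot\nabla\theta+\di U=f_1,\qquad \bN D_tU+\nabla\Pi=f_2,\qquad D_t\varsigma=f_3,
\end{align}
where $\di U=(\di u,\di q)^T$, $\bN=\diag(\rho,1/\alpha_1)$ and
\[
\bM=\frac1{\rho A}\begin{pmatrix}1&-p_\theta\\-\theta p_\theta&\rho^2Ae_\theta+\theta p_\theta^2\end{pmatrix},\qquad
\mathbf b=\frac1{\rho\theta A}\begin{pmatrix}-1\\ \theta p_\theta-2\rho A\end{pmatrix}.
\]
The source $f=f(V)$ is smooth, independent of $u$, and vanishes for $q=0$, $S=0$.

Let $\bC$ be the value of $\bN\bM$ at $\bar V$. Its trace and determinant are positive and both off-diagonal entries are negative. Hence it has eigenvalues $0<c^{-2}<c_2^{-2}$, and the eigenprojection $\mathbf P$ for $c^{-2}$ satisfies
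\begin{align}\label{P11}
\mathbf P_{11}>0 .
\end{align}
The characteristic speeds at $\bar V$ are $0,\pm c_2,\pm c$. The linearization at $\bar V$ is symmetric and dissipative for the quadratic form
\begin{align}\label{en}
R\rho^2+|u|^2+C_v\theta^2+|q|^2/\alpha_1+S^2/\alpha_3
\end{align}
in the perturbation. We use this form for $L^2$-norms of perturbations.

\begin{lemma}\label{sym}
Near $\bar V$ there is a smooth, symmetric, positive definite $2\times2$-matrix $\bH$, independent of $u$, such that \eqref{S} becomes symmetric hyperbolic when its first equation is multiplied by $\bH\bN$ and its second by $\bN\bH$.
\end{lemma}
\begin{proof}
Symmetry holds if $(\bH\bN\mathbf b)_1=0$ and $\bH\bN\bM$ is symmetric. With $\bH_{11}=1$ these are two linear equations for $\bH_{12},\bH_{22}$. At $\bar V$, where $A=R+\alpha_3$, they have the unique solution
\[
\bH_{12}=-\frac{\alpha_1}{2A-R},\qquad \bH_{22}=\alpha_1+\frac{\bH_{12}}R(\alpha_1-AC_v-R^2).
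\]
By \eqref{hyp},
\[
\det\bH=\frac{\alpha_1A\,[(2A-R)(C_v+2R)-2\alpha_1]}{R(2A-R)^2}>0 .
\]
Finally, $\bH\bC$ is positive definite, because $\bC$ is self-adjoint for $\bH$ and has positive eigenvalues.
\end{proof}

\begin{lemma}\label{gnl}
Let $\mathbf r$ be the eigenvector at $\bar V$ for the speed $c$ in the direction $x_1$, with $P$-component $1$. The largest characteristic speed has a positive derivative along $\mathbf r$.
\end{lemma}
\begin{proof}
Write the speed as $u_1+z$. Then
\[
(z^2-A)\Big(\rho C_vz^2+\frac{2q_1z}\theta-\alpha_1\Big)=R^2\rho\theta z^2-Rq_1z+O(|q|^2).
\]
At $\bar V$ put $h_1=c^2-A>0$ and $h_2=C_vc^2-\alpha_1>0$, so that $h_1h_2=R^2c^2$. The vector $c^2\mathbf r$ has the components
\[
\dot\rho=1,\quad \dot u_1=c,\quad \dot\theta=h_1/R,\quad \dot q_1=\alpha_1h_1/(Rc),\quad \dot S=-\alpha_3 .
\]
In particular $\dot A=h_1-2\alpha_3$. Differentiating the relation above in this direction gives
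\[
2c\Big(h_2+\frac{\alpha_1h_1}{c^2}\Big)(\dot u_1+\dot z)=(3h_1+2R)h_2+\frac{h_1^2}R(h_2-2\alpha_1).
\]
By \eqref{hyp}, $h_2>C_vA-\alpha_1\ge2\alpha_1$.
\end{proof}

We use the standard local theory \cite{BS,Ka,Ma}. It gives existence in both time directions, continuous dependence, and continuation as long as the solution stays Lipschitz and in a compact set of states. For symmetric systems the energy estimates also hold in uniformly local norms and in domains of determinacy. We need three further facts about operators in Hilbert spaces.
\begin{enumerate}
\item[(A)] If $L$ generates a $C_0$-semigroup and its resolvent is bounded on $\re\zeta\ge\omega$, then $\|e^{tL}\|\le Ce^{\omega t}$ \cite{Pr}. By taking direct sums, this holds uniformly for families with uniform bounds.
\item[(B)] A holomorphic family of Fredholm operators on a domain which is invertible at one point is invertible off a discrete set of characteristic values. Their total multiplicity inside a contour is stable under small perturbations \cite{GoS}.
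\item[(C)] For a Hilbert-Schmidt operator $K$, the determinant $\det_2(1+K)$ vanishes exactly if $1+K$ is not invertible, and $|\det_2(1+K)|\le\exp(\frac12\|K\|_{HS}^2)$. For $\|K\|<1$ its logarithm is $-\sum_{n\ge2}\tr(-K)^n/n$ \cite{Sim}. For holomorphic families, the order of a zero is the multiplicity in (B).
\end{enumerate}

Slow incompressible plane flows are approximate solutions.

\begin{lemma}\label{mach}
Let $v\in C^\infty([0,s_1];H^\infty(\RR^2))$ solve the incompressible Euler equations, and let $k$ be large. For small $\varepsilon>0$, the two-dimensional system has a smooth solution on $[0,s_1/\varepsilon]$ with
\[
\|V(t)-(1,\varepsilon v(\varepsilon t),1,0,0)\|_k\le C\varepsilon^2 .
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the pressure of $v$. The function $V^{\rm app}=(1+\varepsilon^2\pi/R,\varepsilon v,1,0,0)(\varepsilon t,x)$ solves \eqref{sys} up to $O(\varepsilon^3)$ in $H^k$. Let $V$ be the solution with the same data, and let $Z=V-V^{\rm app}$.

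The eigenvalues of the symbol have constant multiplicity \cite[Section 4]{HR}, so the eigenprojections $P_i(V,\xi)$ are smooth. If $\mathcal Q$ is the matrix of \eqref{en}, then $\sum_iP_i^*\mathcal QP_i$ is a symbolic symmetrizer which equals $\mathcal Q$ at $\bar V$. We use it in the usual $H^k$-estimate \cite[Chapters 2 and 10]{BS}. The terms with coefficients frozen at $\bar V$ are non-positive. Every other quadratic term carries a factor $\varepsilon+\|Z\|_k$. So, while $\|Z\|_k\le\varepsilon$, a norm $E$ equivalent to $\|Z\|_k$ satisfies $E'\le C\varepsilon E+C\varepsilon^3$. The claim follows by Gronwall's inequality and continuation.
\end{proof}

\section{Formation of a thin shear layer}
Fix $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $g\in C_c^\infty(\RR)$ be the function chosen in Lemma \ref{frozen} below. For small $a>0$ put $w_0=a\,g(x_1)\chi(x_2)$.

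\begin{lemma}\label{stir}
Let $\ell\in(0,1)$, $k\in\mathbb N$ and $\varepsilon_1>0$. There are $s_0,C_1>0$ and a rigid motion $O$ of $\RR^2$ with the following property. For every $s_1>s_0$ there is an $H^\infty$-solution $v$ of the incompressible Euler equations on $[0,s_1]$ such that the solution of $\partial_tw+v\cdot\nabla w=0$, $w(0)=w_0\circ O$, satisfies
\[
\|w(t)\|_{C^k}<C_1\ \text{ on }[0,s_1],\qquad \|w(t)-w_0(x_1/\ell,\ell x_2)\|_{C^k}<\varepsilon_1\ \text{ on }[s_0,s_1].
\]
\end{lemma}
\begin{proof}
The Lamb-Chaplygin dipole \cite[\S165]{La} is a traveling wave with Lipschitz velocity in $L^2$. Its vorticity is supported in a unit disc, which moves with unit speed along the $x_2$-axis. Outside the disc it is the potential flow of a moving cylinder.

Particles that start far ahead in the half-plane $x_1>0$ pass the disc at a positive distance. The velocity and its derivatives decay at least like the inverse square of the distance to the disc. Hence the flow map from time $t'$ to time $t$ converges in $C^\infty_{\rm loc}(\{x_1>0\})$, as $t'\to-\infty$ and $t\to\infty$, to a shear $(x_1,x_2+F(x_1))$.

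In polar coordinates about the center of the disc, the particle paths are $(r-1/r)\sin\phi=y$. Along them $r\dot\phi=(1+r^{-2})\sin\phi$, and $\dot x_2=r^{-2}\cos2\phi$. This gives the classical drift formula \cite{Da}
\[
F(y)=\int_0^\pi\frac{\cos2\phi}{\sqrt{y^2+4\sin^2\phi}}\dif\phi .
\]
Since $F(0+)=\infty$ and $F(\infty)=0$, there is $y$ with $F'(y)=\ell-1/\ell$. At $(y,0)$ the derivative of the shear has singular values $\ell$ and $1/\ell$.

Dilate the flow about this point by a large factor, and then start it at a sufficiently early time. On a prescribed ball, the flow map is then $C^{k+1}$-close to an affine map with these singular values, at all sufficiently late times. After rigid motions we obtain the asserted bounds on $[0,\infty)$ and $[s_0,\infty)$.

It remains to mollify the initial velocity. The resulting smooth solutions converge to the dipole in $C([0,s_1];L^2)$ by the energy inequality. They converge uniformly because their vorticities are bounded. So these vorticities stay within $o(1)$ of the moving disc. Away from the disc the velocities are harmonic and converge with all derivatives. This applies near $\supp w$, and the bounds persist.
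\end{proof}

We now take $\ell=1/(2n)$ with $n\in\mathbb N$, pass to the variables $X=x/\ell$, and measure time in units of $\ell$. This replaces $f$ by $\ell f$ in \eqref{S}. The case $\ell=0$ will be called the undamped system. Functions of period $4\pi$ in $X_3$ are functions on $\Omega$.

A \emph{background} is a smooth solution which is independent of $X_3$ and has $q_3=0$. It consists of a two-dimensional solution and a component $u_3$ transported by it. In particular, replacing $u_3$ in $\bar V$ by any function $w(X_1,X_2)$ gives a steady background $\bar V[w]$. Put
\[
w_\ell=a\,g(X_1)\chi(\ell^2X_2).
\]

\begin{proposition}\label{back}
Let $\ell$, $k$ and $\varepsilon_1>0$ be given. There is $C_1$ such that, for every $K>1$, there are arbitrarily large $t_0$ and backgrounds $B$ on $[0,Kt_0]$ with
\[
|B-\bar V|\le2a,\quad \|B(t)\|_{C^k}\le C_1\ \text{ on }[0,Kt_0],\qquad \|B(t)-\bar V[w_\ell]\|_{C^k}\le\varepsilon_1\ \text{ on }[t_0,Kt_0].
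\]
In the original variables, $\|B(0)-\bar V\|_{H^s(\Omega)}\le C_sa$, where $C_s$ depends only on $s$, $g$ and $\chi$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{stir} with $s_1=Ks_0$, and then Lemma \ref{mach}. Let $u_3$ be transported from $w_0\circ O$. As $\varepsilon\to0$, the flow map of $u$, as a function of the slow time, converges in $C^k$ to that of $v$. Take $t_0=s_0/(\varepsilon\ell)$.
\end{proof}

\section{Instability of the layer}
Let $L_j[w,\ell]$ be the generator, in $L^2(\RR^2)$, of the linearization at $\bar V[w]$ for perturbations $Y(t,X_1,X_2)e^{imX_3}$, where $m=j/2$ and $j\in\mathbb Z$. Components of $Y$ are denoted like those of $V$, and $\nabla$ acts on $(X_1,X_2)$. We take $|w|\le a$, $|\nabla w|\le2a$, and a spectral parameter with $\re\zeta\ge a/10$.

Put $\Lambda=\zeta+imw$ and $\Lambda_i=\Lambda+\ell/\tau_i$ for $i=1,3$. The equation $L_jY=\zeta Y$ gives
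\begin{align}\label{elim}
(u_1,u_2)=-\frac{\nabla P}\Lambda,\quad u_3=-\frac{imP+(u_1,u_2)\cdot\nabla w}\Lambda,\quad q=-\frac{\alpha_1(\nabla,im)\theta}{\Lambda_1},\quad \rho=\frac{P-R\theta}{R+\alpha_3\Lambda/\Lambda_3},
\end{align}
and reduces to
\begin{align}\label{T}
\mathcal T\Pi:=(m^2-\Delta)\Pi+\begin{pmatrix}2\Lambda^{-1}\nabla\Lambda\cdot\nabla P\\ \Lambda_1^{-1}\nabla\Lambda\cdot\nabla\theta\end{pmatrix}+\begin{pmatrix}\Lambda^2\rho\\ \Lambda\Lambda_1(C_v\theta-R\rho)/\alpha_1\end{pmatrix}=0 .
\end{align}
For $\ell=0$ the last term is $\Lambda^2\bC\Pi$. The same elimination expresses the resolvent of $L_j$ through $\mathcal T^{-1}:H^{-1}\to H^1$ and holomorphic factors. For bounded $\zeta$, small $\ell$ and compactly supported $w$, the operator $\mathcal T$ is a compact perturbation of an invertible operator with constant coefficients.

If $(\zeta-L_j)Y=F$ and $j\in\{1,2\}$, the energy identity and the equation for $u_3$ give
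\[
\re\zeta\,\|Y\|_0^2\le2a\|Y\|_0\|u_3\|_0+\|F\|_0\|Y\|_0,\qquad (|\zeta|-a)\|u_3\|_0\le C(\|Y\|_0+\|F\|_0).
\]
Hence there is $\zeta_1$, independent of $a$ and $w$, such that
\begin{align}\label{high}
\|(\zeta-L_j)^{-1}\|\le C/a\qquad\text{for }|\zeta|\ge\zeta_1 .
\end{align}

We first treat the infinite layer $w=arg(X_1)$, with $r\in[0,1]$ and $\ell=0$. Let $L_j(r,\eta)$ be the operator in $L^2(\RR)$ obtained at the $X_2$-frequency $\eta$. In \eqref{T}, $m^2-\Delta$ then becomes $k^2-\partial_1^2$ with $k^2=m^2+\eta^2$.

\begin{lemma}\label{frozen}
There is an odd $g\in C_c^\infty(\RR)$ with $|g|,|g'|\le1$ such that the following holds for all small $a$, with some $\sigma\in[2a/11,a/5]$.
\begin{enumerate}
\item[(i)] In $\re\zeta\ge a/10$, the operator $\mathcal T$ has no characteristic value for $j=2$, and at most one, $\zeta(r,\eta)$, for $j=1$. This value is real and simple. Moreover $\zeta(1,\eta)=\sigma+O(\eta^2)$, and $\zeta(r,\eta)<\sigma$ for $(r,\eta)\ne(1,0)$.
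\item[(ii)] Uniformly in $(r,\eta)$, $\|e^{tL_j(r,\eta)}\|\le Ce^{2.75\sigma t}$ for all $j$, and $\le Ce^{\sigma t}$ for $j=0,\pm2$. For $j=1$ a bound $Ce^{\sigma't}$ with $\sigma'<\sigma$ holds on compact sets not containing $(1,0)$. At $(1,0)$ it holds on the spectral complement of the eigenvalue $\sigma$.
\item[(iii)] The eigenfunction $\varphi$ of $L_1(1,0)$ for $\sigma$ is $O(e^{-|X_1|/2})$ with all derivatives. It can be normalized so that $\|u_1\|_0$ is bounded below as $a\to0$ and, in $H^2$ with weight $e^{|X_1|/4}$,
\[
u=O(1),\qquad P=O(a),\qquad \di u,\,q=O(a^2),\qquad \theta=O(a^3),\qquad\varsigma=0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g_0=\max(-1,\min(X_1,1))$. Let $\mathcal T^0$ be obtained from $\mathcal T$ by replacing $g$ by $g_0$ and dropping $\Lambda^2\bC$. It is diagonal and depends on $\zeta,a$ only through $\zeta/a$. Its second entry is $\Lambda(k^2\Lambda^{-1}-\partial_1\Lambda^{-1}\partial_1)$, which is invertible since $\re\Lambda^{-1}>0$. The substitution $\psi=P'/\Lambda$ turns the first entry into Rayleigh's equation for $g_0$. Matching exponentials at $X_1=\pm1$, as in \cite[\S23]{DR}, shows that the Wronskian of the decaying solutions is a non-vanishing multiple of
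\[
4k^2\zeta^2-a^2r^2m^2\big(e^{-4k}-(1-2k)^2\big).
\]
For $j=2$ we have $k\ge1$, and no root has positive real part. For $j=1$ we have $k\ge1/2$, and there is at most one such root. It is real and simple, increasing in $r$ and decreasing in $k$. At $(r,k)=(1,1/2)$ both derivatives are non-zero, and the root is $a/(2e)\in(2a/11,a/5)$.

We can make $\|g'-g_0'\|_0$ as small as we like, by rounding the corners of $g_0$ and returning to zero with a small slope. Give $H^{\pm1}$ the Fourier weights $(k^2+\xi^2)^{\pm1/2}$. For $|\zeta|\le\zeta_0$,
\[
\|\mathcal T-\mathcal T^0\|_{H^1\to H^{-1}}\le C\|g'-g_0'\|_0+C(\zeta_0+a)^2 .
\]
As $|\zeta/a|+k\to\infty$, the difference $\mathcal T^0-(k^2-\partial_1^2)$ tends to zero. So the inverse of $\mathcal T^0$ is uniformly bounded away from the root. Fix $g$ and $\zeta_0$ so that the right-hand side above is small. Then (B) gives (i) for $|\zeta|\le\zeta_0$. Indeed, the perturbed root is real because $X_1\mapsto-X_1$ and complex conjugation map $\mathcal T(\zeta)$ to $\mathcal T(\bar\zeta)$. It is analytic in $(r,k^2)$ near $(1,1/4)$, so its derivatives keep their signs by Cauchy's estimate.

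Let $\zeta_0\le|\zeta|\le\zeta_1$. In an eigenbasis of $\bC$, the inverse of $k^2-\partial_1^2+\zeta^2\bC$ has the kernels $e^{-d|X_1|}/(2d)$, where $\re d>0$ and $d^2=k^2+\zeta^2/\tilde c^2$ with $\tilde c\in\{c,c_2\}$. We have
\[
\tilde c^2|d|^2=|\zeta-i\tilde ck|\,|\zeta+i\tilde ck|\ge a\zeta_0/10 .
\]
The remaining terms of $\mathcal T$ have coefficients $O(a)$ supported in $\supp g$. Composed with this inverse, they have norm $O(a^{1/2})$ in $L^2(\supp g)$. So $\mathcal T$ is invertible for small $a$. The range $|\zeta|\ge\zeta_1$ is covered by \eqref{high}.

(ii) The only production term in the energy identity is $\re\int w'u_1\bar u_3$. This gives the bound $e^{at/2}\le e^{2.75\sigma t}$. For $j=0$, $u_3$ does not enter the other equations, so the growth is at most linear. The rest follows from (i), \eqref{high} and (A), and from complex conjugation for $j<0$.

(iii) Outside $\supp g$ the decay rates are $(1/4+\sigma^2/\tilde c^2)^{1/2}$. Normalize $\|P'\|_0=a$. The equation \eqref{T} is an ordinary differential system whose coefficients are bounded, with all derivatives, uniformly in $a$. Its rows give $\|P\|_2\le Ca+Ca^2\|\Pi\|_0$ and $\|\theta\|_2\le Ca^2\|\Pi\|_0$. The weighted and higher estimates follow from the same system. The other components are given by \eqref{elim} and $\di u=-\Lambda\rho$, with $|\Lambda|$ comparable to $a$.
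\end{proof}

Instability of the infinite layer does not by itself give an eigenvalue for a long finite layer, since the operators are not normal. We use a determinant.

\begin{lemma}\label{eig}
For every $\delta'>0$ and all small $\ell$, the operator $L_1[w_\ell,\ell]$ has an eigenvalue with real part greater than $\sigma-\delta'$.
\end{lemma}
\begin{proof}
We may assume that $\delta'$ is small. The substitution $P=(\Lambda/\zeta)\psi_1$, $\theta=(\Lambda_1/(\zeta+\ell/\tau_1))^{1/2}\psi_2$ removes the first-order terms in \eqref{T}. It gives
\[
(m^2-\Delta+\bC_\ell(\zeta)+\mathcal V_\ell(\zeta,X))\psi=0 .
\]
Here $\bC_\ell(\zeta)\to\zeta^2\bC$ as $\ell\to0$, and $\mathcal V_\ell$ is supported in $\supp w_\ell$, a set of area $O(\ell^{-2})$. Moreover $\mathcal V_\ell-\mathcal V(\zeta,X_1,\chi(\ell^2X_2))\to0$ uniformly for bounded $\zeta$, where $\mathcal V(\zeta,X_1,r)$ is the potential for the infinite layer. Put
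\[
K_\ell=\mathcal V_\ell\,(m^2-\Delta+\bC_\ell)^{-1},\qquad K_{r,\eta}=\mathcal V(\zeta,\cdot,r)\,(k^2-\partial_1^2+\zeta^2\bC)^{-1},
\]
and let $D_\ell=\det_2(1+K_\ell)$, $D_{r,\eta}=\det_2(1+K_{r,\eta})$. For bounded $\zeta$,
\[
\|K_\ell\|_{HS}^2\le C\ell^{-2},\qquad \|K_{r,\eta}\|_{HS}^2\le Cr^2(1+|\eta|)^{-3}.
\]

For large real $\zeta$ the potentials are $O(\zeta)$ and the inverses are $O(\zeta^{-2})$. So all these operators have norm at most $1/2$ near some large real $\zeta_2$. The convolution kernel $G_\ell$ of $(m^2-\Delta+\bC_\ell)^{-1}$ converges in $L^1\cap L^2$. For $n\ge2$,
\[
\tr K_\ell^n=\int\tr\big[\mathcal V_\ell(X^{(1)})G_\ell(X^{(1)}-X^{(2)})\cdots\mathcal V_\ell(X^{(n)})G_\ell(X^{(n)}-X^{(1)})\big].
\]
Substitute $x=\ell^2X^{(1)}_2$ and use dominated convergence. Then $\ell^2\tr K_\ell^n\to\frac1{2\pi}\iint\tr K_{\chi(x),\eta}^n\dif x\dif\eta$. Also $\ell^2|\tr K_\ell^n|\le C2^{-n}$. By (C), near $\zeta_2$,
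\[
\ell^2\log D_\ell(\zeta)\longrightarrow\Phi(\zeta):=\frac1{2\pi}\iint\log D_{\chi(x),\eta}(\zeta)\dif x\dif\eta .
\]

Suppose that, along a sequence $\ell\to0$, $D_\ell$ has no zero in the rectangle $\sigma-\delta'<\re\zeta<\zeta_2+1$, $|\im\zeta|<\delta'$. By (C), the real part of $\ell^2\log D_\ell$ is bounded above there. By Montel's theorem, $\Phi$ extends holomorphically to the rectangle.

By Lemma \ref{frozen}(i) and analytic continuation, $\Phi'=\frac1{2\pi}\iint D'_{\chi(x),\eta}/D_{\chi(x),\eta}$ for real $\zeta>\sigma$. Let $\zeta\downarrow\sigma$. Where $(\chi(x),\eta)$ is near $(1,0)$, the integrand is the positive quantity $(\zeta-\zeta(\chi(x),\eta))^{-1}$ plus a bounded term. The rest of the integral stays bounded. Since $\chi=1$ on $[-1,1]$,
\[
\re\Phi'(\zeta)\ge\frac1\pi\int_{|\eta|<\eta_0}\frac{\dif\eta}{\zeta-\sigma+C\eta^2}-C\longrightarrow\infty .
\]
This is a contradiction. A zero of $D_\ell$ is an eigenvalue by \eqref{elim}.
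\end{proof}

We turn to the linearization at a time-dependent background $B$.

\begin{lemma}\label{lin}
Let $j\in\mathbb Z$ and $k\ge1$. There are $\varepsilon_0,C>0$, independent of $\ell$, with the following property. If $\ell\le\varepsilon_0$ and $\|B-\bar V[w_\ell]\|_{C^{k+2}}\le\varepsilon_0$ on $[t',t]$, then solutions $Ye^{ijX_3/2}$ of the linearized system satisfy
\begin{align}\label{GS}
\|Y(t)\|_k^2\le Ce^{\sigma(t-t')}\|Y(t')\|_k^2+C\int_{t'}^te^{\sigma(t-\tau)}\|Y(\tau)\|_0^2\dif\tau,
\end{align}
and the same inequality in uniformly local norms. Moreover
\begin{align}\label{upper}
\|Y(t)\|_{k,\ul}\le Ce^{\omega_j(t-t')}\|Y(t')\|_{k,\ul},
\end{align}
where $\omega_j=1.5\sigma$ for $j=0,\pm2$ and $\omega_j=2.8\sigma$ otherwise. These bounds also hold for the undamped infinite layers.
\end{lemma}
\begin{proof}
Let $(v,w)$ be the velocity of $B$ and $\mathbb D=\partial_t+v\cdot\nabla+imw$. Write $U_i=(u_i,q_i)^T$ and $Y^\flat=(\Pi,U_1,U_2,\varsigma)$. Up to zero-order terms with coefficients $O(\varepsilon_0)$, the equations are
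\begin{align*}
&\bM\mathbb D\Pi+\mathbf b\,q_B\cdot\nabla\theta+\partial_1U_1+\partial_2U_2=-imU_3,\qquad \bN\mathbb DU_i+\partial_i\Pi=0\quad(i=1,2),\\
&\bN\mathbb DU_3=-im\Pi-((u_1,u_2)\cdot\nabla w,\,0)^T,\qquad \mathbb D\varsigma=0 .
\end{align*}
Let $E^\flat$ be the energy of the derivatives $\partial^\alpha Y^\flat$, $|\alpha|=k$, given by Lemma \ref{sym}. For small $\vartheta>0$ put $E=E^\flat+\vartheta^2\sum_{|\alpha|=k}\|\partial^\alpha U_3\|_0^2$. Then
\[
E'\le C\vartheta E+C\varepsilon_0\|Y\|_k^2+C\|Y\|_k\|Y\|_{k-1}-2\re\sum_{|\alpha|=k}\langle\partial^\alpha\Pi,im\bH\bN\partial^\alpha U_3\rangle .
\]
In the last term write $\partial^\alpha=\partial^{\alpha'}\partial_i$ and substitute $\partial_i\Pi=-\bN\mathbb DU_i$. Then move $\mathbb D$ to the second factor, where $\|\mathbb D\partial^\alpha U_3\|_0\le C\|Y\|_k$. The term becomes the time derivative of a quantity $Q=O(\|Y\|_k\|Y\|_{k-1})$, plus an error of that same size.

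By interpolation, $\tilde E=E-Q+C_\vartheta\|Y\|_0^2$ is equivalent to $\|Y\|_k^2$. Choosing first $\vartheta$ and then $\varepsilon_0$ small, we get $\tilde E'\le\sigma\tilde E+C\|Y\|_0^2$. This is \eqref{GS}. The computation is unchanged with the weight $\exp(-\varepsilon_0(1+|X-X^0|^2)^{1/2})$. The supremum over $X^0$ gives the uniformly local version.

For \eqref{upper}, take $t'=0$ and fix $T_0$. On a backward cone of height $T_0$ over a unit ball, the coefficients differ from those of an undamped infinite layer by at most $C(T_0)\varepsilon_0$. Use Lemma \ref{frozen}(ii), finite speed of propagation and Duhamel's formula. If $\varepsilon_0$ is small in terms of $T_0$, they give
\[
\|Y(t)\|_{0,\ul}\le C(1+t)e^{(\omega_j-0.05\sigma)t}\|Y(0)\|_{1,\ul},\qquad t\le T_0,
\]
with $C$ independent of $T_0$. By \eqref{GS}, $\|Y(T_0)\|_{k,\ul}\le e^{\omega_jT_0}\|Y(0)\|_{k,\ul}$ for large $T_0$. Now iterate.
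\end{proof}

\begin{lemma}\label{grow}
For small $\ell$ there are $\omega_\ell<\sigma$, $\phi_\ell\in C_c^\infty(\RR^2)$ and $c_\ell,d_\ell,\varepsilon_\ell>0$, with $\omega_\ell\to\sigma$ as $\ell\to0$, such that the following holds. If $\|B-\bar V[w_\ell]\|_{C^3}\le\varepsilon_\ell$ on $[t_0,t_1]$, the linearized solution with $j=1$ and $Y(t_0)=\phi_\ell$ satisfies
\[
\|Y(t_1)\|_{0,\ul}\ge c_\ell\,e^{(\omega_\ell+d_\ell)(t_1-t_0)} .
\]
\end{lemma}
\begin{proof}
Let $L=L_1[w_\ell,\ell]$. By (B) and \eqref{high}, its spectrum in $\re\zeta\ge0.9\sigma$ consists of finitely many eigenvalues of finite multiplicity. By Lemma \ref{eig} we can choose $\omega_\ell$ so that the line $\re\zeta=\omega_\ell$ is free of spectrum and the spectral projection $\mathcal P$ for $\re\zeta>\omega_\ell$ is non-zero. By (A), $\|e^{tL}(1-\mathcal P)\|\le C_\ell e^{\omega_\ell t}$. On the range of $\mathcal P$ choose a Euclidean norm $|\cdot|$ in which $e^{tL}$ expands at a rate at least $\omega_\ell+3d_\ell$. Take any $\phi_\ell\in C_c^\infty$ with $\mathcal P\phi_\ell\ne0$, and put $y=|\mathcal PY|$.

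We have $\|\partial_tY-LY\|_0\le C\varepsilon_\ell\|Y\|_1$. Suppose that $\|Y\|_1\le K_0y$ on $[t_0,t]$. If $\varepsilon_\ell K_0$ is small, then $y'\ge(\omega_\ell+2d_\ell)y$. Duhamel's formula for $(1-\mathcal P)Y$ then gives $\|Y\|_0\le C_\ell y$. By \eqref{GS}, $\|Y\|_1\le C_\ell'y$, with $C_\ell'$ independent of $K_0$. So the assumption propagates if $K_0=2C'_\ell$ and $\varepsilon_\ell$ is small. Finally, $\|Y(t)\|_0\le C_\ell(1+t-t_0)\|Y(t)\|_{0,\ul}$ by finite speed of propagation.
\end{proof}

The next lemma identifies the limit of these growing solutions.

\begin{lemma}\label{liou}
Let $Y$ solve $\partial_tY=L_1[arg,0]Y$ for $t\le0$, with $\|Y(t)\|_{0,\ul}\le e^{\sigma t}$. If $r<1$, then $Y=0$. If $r=1$, then $Y$ is a constant multiple of $e^{\sigma t}\varphi(X_1)$.
\end{lemma}
\begin{proof}
Write Duhamel's formula from $t=-\infty$ with respect to the operator with $w=0$. The source is supported in a strip of bounded $X_1$. By finite speed of propagation, $e^{-\sigma t}Y(t)$ decays exponentially in $X_1$. So it is bounded in the norm $\sup_y\|\cdot\|_{L^2(\RR\times[y,y+1])}$.

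Let $\psi\in C_c^\infty(\RR)$, with $0\notin\supp\psi$ if $r=1$. The operator $L_1(r,\eta)$ is affine in $\eta$ with bounded slope. By Lemma \ref{frozen}(ii) and Duhamel's formula, $\psi(\eta)e^{tL_1(r,\eta)}$ and its first two $\eta$-derivatives are $O((1+t)^2e^{\sigma't})$. Its convolution kernel in $X_2$ is therefore $O((1+t)^2e^{\sigma't}(1+X_2^2)^{-1})$. Solving from a time $t'\to-\infty$, we find $\psi(-i\partial_2)Y=0$.

This proves the first claim. If $r=1$, the Fourier transform of $Y$ in $X_2$ is supported at $0$. Being bounded, $Y$ is independent of $X_2$. The last statement of Lemma \ref{frozen}(ii) completes the proof.
\end{proof}

\section{The radiated sound wave}
The undamped system has a formal solution
\begin{align}\label{formal}
\bar V[ag]+\sum_{n\ge1}e^{n\sigma t}\varphi_n(X_1,X_3),\qquad \varphi_1=\re(\varphi e^{iX_3/2}).
\end{align}
Indeed, for $n\ge2$ we must solve $(n\sigma-L)\varphi_n=F_n$, where $L$ is the linearization at $\bar V[ag]$. The source $F_n$ is a sum of products of lower terms $\varphi_{n_i}$ and their first derivatives, with $\sum n_i=n$. It contains the modes $|j|\le n$, and only $j=0,\pm2$ if $n=2$. Lemma \ref{frozen}(ii) gives a solution in $L^2$. It lies in $H^\infty$, since $[\partial_1,L_j]$ has order zero.

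Let $\langle\cdot\rangle$ denote the mean in $X_3$. Let $\mathcal S_d$ be the class of functions whose derivatives of every order are $O(e^{-d'|X_1|})$ for all $d'<d$. Put
\[
\nu=2\sigma/c .
\]

\begin{lemma}\label{rad}
For small $a$, $\varphi_n\in\mathcal S_{\min(n\sigma/c,1/2)}$ and $\varphi_n-\langle\varphi_n\rangle\in\mathcal S_{1/2}$. Moreover, there are $\Gamma>0$ and $\nu'>\nu$ such that, with all derivatives,
\[
\langle\varphi_2\rangle=\Gamma e^{-\nu X_1}\mathbf r+O(e^{-\nu'X_1})\qquad\text{as }X_1\to\infty .
\]
\end{lemma}
\begin{proof}
Move the terms containing $g$, which are smooth and compactly supported, into the source. The remaining resolvent is a Fourier multiplier, rational in $\xi_1$. Its only poles are at $\pm i(j^2/4+n^2\sigma^2/\tilde c^2)^{1/2}$, $\tilde c\in\{c,c_2\}$. The first two claims follow by induction, shifting the contour of integration. Note that a product contributing to a mode $j\ne0$ has a factor with $j\ne0$.

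Let $(\Pi^{(2)},U^{(2)})$ be the components $(\Pi,(u_1,q_1))$ of $\langle\varphi_2\rangle$. Let $u,\Pi$ denote components of $\varphi_1$, and evaluate $\bM,\bN$ at $\bar V$. By \eqref{S},
\[
2\sigma\bM\Pi^{(2)}+\partial_1U^{(2)}=F,\qquad 2\sigma\bN U^{(2)}+\partial_1\Pi^{(2)}=G,
\]
with $F,G\in\mathcal S_{1/2}$. The matrices in \eqref{S} do not depend on $u$. So Lemma \ref{frozen}(iii) gives, in $L^1$ with weight $e^{\nu|X_1|}$,
\[
F=-\bM\,\partial_1\langle u_1\Pi\rangle+O(a^2),\qquad G=-(\partial_1\langle u_1^2\rangle,0)^T+O(a^2).
\]
Eliminating $U^{(2)}$ gives $(\partial_1^2-4\sigma^2\bC)\Pi^{(2)}=\partial_1G-2\sigma\bN F$. Hence
\[
\Pi^{(2)}=\frac12e^{-\nu X_1}\,\mathbf P\int e^{\nu y}(G+c\bN F)(y)\dif y+O(e^{-\nu'X_1}).
\]
The leading term of $U^{(2)}$ is $(c\bN)^{-1}$ times that of $\Pi^{(2)}$, and the other components of $\langle\varphi_2\rangle$ lie in $\mathcal S_{1/2}$. So the leading term of $\langle\varphi_2\rangle$ is a multiple of $\mathbf r$. Integration by parts gives its $P$-component:
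\[
\Gamma=\frac\nu2\,\mathbf P_{11}\int e^{\nu y}\langle u_1^2\rangle\dif y+O(a^2).
\]
This is positive for small $a$ by \eqref{P11}, because $\nu$ is comparable to $a$.
\end{proof}

We now show that small data reach this wave.

\begin{proposition}\label{reach}
Let $k_0$ and $s\ge3$ be given and let $a$ be small. There are a sequence $\ell\to0$ and smooth solutions $V_\ell$ on intervals $[0,t_\ell]$ with the following properties. In the original variables, $\|V_\ell(0)-\bar V\|_{H^s(\Omega)}\le2C_sa$. After translations in $X_2,X_3$, the states $V_\ell(t_\ell)$ converge in $C^{k_0}_{\rm loc}$ to a function of the form
\begin{align}\label{limit}
V^\natural(X_1)+O(e^{-X_1/10})\quad\text{in }C^{k_0},\qquad V^\natural=\bar V+\Gamma'e^{-\nu X_1}\mathbf r+O(e^{-\nu''X_1}),
\end{align}
for $X_1\ge0$. Here $\Gamma'>0$, $\nu''>\nu$, and the second expansion holds with all derivatives.
\end{proposition}
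\begin{proof}
Put $k=2k_0+4$ and $\gamma=0.95\sigma$. Let $N$ be a large integer, independent of $\ell$, with $N\sigma/c\ge1$.

\emph{Step 1: the linear solution.} For small $\ell$, take a background $B$ from Proposition \ref{back}, with $t_1=Kt_0$. Choose its order of regularity and its tolerance so that it is bounded in $C^{s+1}$, so that Lemma \ref{grow} applies, and so that Lemma \ref{lin} applies for $|j|\le N$ up to order $k+N+4$. Let the tolerance tend to zero with $\ell$. The numbers $K$ and $t_0$ are still free.

Let $Y$ be the solution in Lemma \ref{grow}. Let $t_\ell$ maximize $e^{-\omega_\ell t}\|Y(t)\|_{0,\ul}$ on $[t_0,t_1]$, and normalize $Y$ by $\|Y(t_\ell)\|_{0,\ul}=1$. Then
\begin{align}\label{pliss}
\|Y(t)\|_{0,\ul}\le e^{\omega_\ell(t-t_\ell)},\qquad Y(t_0)=\vartheta\phi_\ell,\quad 0<\vartheta\le c_\ell^{-1}e^{-d_\ell(K-1)t_0}e^{\omega_\ell(t_0-t_\ell)} .
\end{align}
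For large $t_0$, \eqref{GS} gives $\|Y(t)\|_{k+N+4,\ul}\le Ce^{\gamma(t-t_\ell)}$ on $[t_0,t_\ell]$, with $C$ independent of $\ell$. By \eqref{upper} we may also assume $t_\ell-t_0\ge1/\ell$.

\emph{Step 2: the nonlinear solution.} Put $Y_1=\re(Ye^{iX_3/2})$. Define $Y_2,\dots,Y_N$, with zero data at $t_0$, so that $V^{\rm app}=B+\sum_{n\le N}b^nY_n$ solves the system to order $b^N$. The term $Y_n$ contains the modes $|j|\le n$, and $Y_2$ contains only $j=0,\pm2$. Since $2\gamma>1.5\sigma$ and $3\gamma>2.8\sigma$, induction and \eqref{upper} give
\[
\|Y_n(t)\|_{k+N+4-n,\ul}\le Ce^{n\gamma(t-t_\ell)} .
\]
The residual of $V^{\rm app}$ is $O(b^{N+1}e^{(N+1)\gamma(t-t_\ell)})$ in $H^k_\ul$.

Let $V_\ell$ be the solution which equals $V^{\rm app}$ at $t_0$. For $b$ small in terms of $N$, the $C^{k+1}$-norm of $V^{\rm app}$ is bounded independently of $N$ and $\ell$. So is the growth rate in the $H^k_\ul$-energy estimate for $V_\ell-V^{\rm app}$. Fix $N$ so that $N\gamma$ exceeds this rate, and then fix a small $b$. By continuation, $V_\ell$ exists on $[t_0,t_\ell]$ and
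\begin{align}\label{rem}
\|(V_\ell-V^{\rm app})(t)\|_{k,\ul}\le Cb^{N+1}e^{(N+1)\gamma(t-t_\ell)} .
\end{align}

\emph{Step 3: the initial data.} Solve backward from $t_0$ to $0$. While it is small, the $H^s$-norm of $V_\ell-B$ grows by a factor of at most $Ce^{C_2t_0}$. Here $C_2$ depends on the constant $C_1$ of Proposition \ref{back}, but not on $K$ or $t_0$. Choose $K$ with $d_\ell(K-1)>2C_2$, and then $t_0$ large. By \eqref{pliss}, $V_\ell$ exists on $[0,t_0]$, and $V_\ell(0)-B(0)$ is as small as we like in $H^s(\Omega)$.

\emph{Step 4: the limit.} Shift $t_\ell$ to $0$. Choose a unit ball on which $Y(0)$ has norm at least $1/2$, and translate in $X_2$ so that its center has $X_2=0$. Its $X_1$-coordinate stays bounded as $\ell\to0$. Otherwise a limit of translates of $Y$ would contradict Lemma \ref{liou} with $r=0$.

Along a subsequence, $B$ converges locally to some $\bar V[arg]$, and $Y_n$, $V_\ell$ converge locally on $t\le0$. By \eqref{pliss} and Lemma \ref{liou}, $r=1$. After a translation in $X_3$, we get $Y_1\to b_1e^{\sigma t}\varphi_1$ with $b_1>0$. By \eqref{upper}, the equation for the limit of $Y_n$, $n\ge2$, has only one solution which is $O(e^{n\gamma t})$. Hence $Y_n\to b_1^ne^{n\sigma t}\varphi_n$. Thus the limit $V_\infty$ of $V_\ell$ solves the undamped system, and
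\[
Z:=V_\infty-\bar V[ag]-\sum_{n\le N}(bb_1)^ne^{n\sigma t}\varphi_n
\]
obeys the bound \eqref{rem}.

By Lemma \ref{rad} and $N\sigma/c\ge1$, the truncated sum has a residual $O(e^{(N+1)\sigma t}e^{-|X_1|/4})$. Estimate $Z$ in $L^2$ with the weight $e^{-|X-X^0|/4}$, starting from $t=-\infty$. The growth rate in this estimate is again independent of $N$, so we may assume that it is less than $N\gamma$. We find that $Z(0)$ is $O(e^{-|X_1^0|/5})$ in $L^2$ near $X^0$. Interpolation with \eqref{rem} gives $Z(0)=O(e^{-|X_1|/10})$ in $C^{k_0}$. Now Lemma \ref{rad} yields \eqref{limit}, with $V^\natural=\bar V+\sum_{n\le N}(bb_1)^n\langle\varphi_n\rangle$.
\end{proof}

\section{Blow-up result: proof of Theorem \ref{main}}
In this section the space variable is $(x_1,y)$ with $y=(x_2,x_3)$, and the frame moves with speed $c$ in the direction $x_1$. By Lemma \ref{gnl} we can choose state coordinates $V=(V_1,V')\in\RR\times\RR^8$, centered at $\bar V$, with two properties. The $V_1$-axis is the integral curve of the fastest eigenvector, and the fastest speed on this axis equals $V_1$. Then $e_1$ is a positive multiple of $\mathbf r$. By Lemma \ref{sym} the system has the symmetric form
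\begin{align}\label{SH}
A^0(V)\partial_tV+\sum_{i=1}^3A^i(V)\partial_iV=\ell f(V).
\end{align}
On the axis, $A^1-V_1A^0$ is negative semidefinite with kernel $\RR e_1$.

\begin{lemma}\label{shock}
There are integers $k,M_0$, depending only on the system, with the following property. Let $\psi=\psi_\beta$ converge to $e^{-x_1}$ in every $C^j([0,\infty))$ as $\beta\to0$. Let $\beta$ be small and $\ell\le\beta^{M_0}$. Consider smooth data with
\[
\|V(0)-\beta\psi(x_1)e_1\|_{C^k(Q)}\le\beta^{M_0},\qquad Q=\{0\le x_1\le\beta^{-2},\ |x_2|,|x_3|\le\beta^{-2}\}.
\]
Then there are $T_*<2/\beta$ and a domain of determinacy of height $T_*$, based in $Q$, in which the solution is smooth. In this domain $V=O(\beta)$, $\curl u$ is bounded, and $\inf\di u\to-\infty$ as $t\uparrow T_*$.
\end{lemma}
\begin{proof}
\emph{Step 1: coordinates.} Use $z=x_1-tV_1$ in place of $x_1$, and regard $V$ as a function of $(t,z,y)$. Put $J=\partial x_1/\partial z=1+t\partial_zV_1$. Let the index $i$ run over $0,2,3$, with $\partial_0=\partial_t$. Then \eqref{SH} becomes
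\begin{align}\label{hod}
JG+\mathsf B\,\partial_zV=0,\qquad G=\sum_iA^i\partial_iV-\ell f,\quad \mathsf B=A^1-V_1A^0-t\sum_i\partial_iV_1A^i .
\end{align}
For $\ell=0$, $\beta\psi(z)e_1$ is an exact solution. Put $W=V-\beta\psi(z)e_1$ and $\partial=(\partial_t,\beta\partial_z,\partial_y)$. With a large constant $C_*$, we work in
\[
\mathcal D=\{0\le t\le2/\beta,\quad \beta^2t\le z\le C_*(3/\beta-t),\quad |x_2|,|x_3|\le C_*(3/\beta-t)\}.
\]
Suppose that a smooth solution exists in $\mathcal D$ up to a time $t^\sharp$, with
\begin{align}\label{boot}
J>0,\qquad |\partial^\alpha W|\le\beta^{10}\quad\text{for }|\alpha|\le k/2+2 .
\end{align}
We shall improve the second bound. Constants $c_0,C$ below are independent of $k$, unless marked by a subscript $k$.

By \eqref{boot}, $J=1+t\beta\psi'+O(\beta^8)$. Also $\partial_tJ=\beta\psi'+O(\beta^8)$, $\partial_yJ=O(\beta^8)$ and $\partial_zJ=O(1)$. So $J\le2$ everywhere. Moreover $J\ge1/2$ for $z\ge2$, and $J\ge1/3$ for $t\le1/(2\beta)$. A point with $z\le2$ can be joined to the time $t^\sharp$ by a path in $\mathcal D$ with $|\dot z|\le\beta^2$ and $|\dot y|\le2C_*$. Along it $\dot J\le-\beta/30$, and $J>0$ at its end. Consequently
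\begin{align}\label{Jlow}
\frac\beta J\le\frac C{t^\sharp-t},\qquad J\ge c_0\,d(t),\qquad\text{where } d(t)=\frac{t^\sharp-t}{t^\sharp}.
\end{align}

\emph{Step 2: the differentiated system.} Let $\bW$ be the collection of all $Z=\partial^\alpha W$ with $|\alpha|\le k$. Put $\mathsf T=JI-t\,\partial_zV\,e_1^T$, so that
\[
\mathsf TZ=(Z_1,\ JZ'-tZ_1\partial_zW').
\]
Differentiating \eqref{hod} gives
\begin{align}\label{diff}
\sum_iA^i\mathsf T\partial_iZ+(\mathsf B+tGe_1^T)\partial_zZ=\mathcal R,\qquad |\mathcal R|\le C_k(\beta|\bW|+\ell).
\end{align}
To see the bound, note that all derivatives of order $k+1$ stand on the left. For $\ell=0$, each term of $\mathcal R$ that is linear in $W$ has a coefficient $O(\beta)$. Indeed, $\partial(1+t\beta\psi')=O(\beta)$, and the factor $\partial(\beta\psi)=O(\beta^2)$ compensates the loss in $\partial_z=\beta^{-1}(\beta\partial_z)$. In a nonlinear term all factors but one are covered by \eqref{boot}, which outweighs the factors $t$ and $\beta^{-1}$.

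Multiply \eqref{diff} by $\mathsf T^T/J$. Since $\mathsf B\,\partial_zV=-JG$, the coefficients become the symmetric matrices
\[
\mathcal A^i=\frac{\mathsf T^TA^i\mathsf T}J,\qquad \mathcal B=\mathsf B+t(Ge_1^T+e_1G^T)-\frac{t^2\,G\cdot\partial_zV}J\,e_1e_1^T .
\]
The sum of $\langle\mathcal A^0Z,Z\rangle$ over $\alpha$ is comparable to
\[
\mathfrak e=|\bW_1|^2/J+J|\bW'|^2 .
\]
The matrix $\mathsf B$ differs by $O(\beta^9)$ from the value of $A^1-V_1A^0$ at $\beta\psi e_1$. Hence
\begin{align}\label{flux}
\langle\mathcal BZ,Z\rangle\le-c_0|Z'|^2+C\beta^9Z_1^2/J .
\end{align}
Since $\partial_iJ=O(\beta)$, and since $\partial_z\mathcal B$ is $O(\beta)$ except for a term $O(\beta^8J^{-2})e_1e_1^T$, we also have
\[
\sum_\alpha\Big|\Big\langle\Big(\sum_i\partial_i\mathcal A^i+\partial_z\mathcal B\Big)Z,Z\Big\rangle\Big|\le C\beta\,\frac{\mathfrak e}J .
\]
Finally, $|\mathsf TZ|/J\le C(|Z_1|/J+|Z'|)$, so Young's inequality gives
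\[
\sum_\alpha\frac{2|\langle\mathsf TZ,\mathcal R\rangle|}J\le\beta\,\frac{\mathfrak e}J+C_k\beta\big(\mathfrak e+|\bW'|^2\big)+C_k\frac{\ell^2}\beta .
\]

\emph{Step 3: energy and descent.} Let $E(t)$ be the integral of $e^{K_k\beta z}\sum_\alpha\langle\mathcal A^0Z,Z\rangle$ over the time slice of $\mathcal D$. The weight is bounded by a constant $C_k$. For large $K_k$, its derivative absorbs the term $C_k\beta|\bW'|^2$, by \eqref{flux}.

The flux through $z=\beta^2t$ is $\langle(\beta^2\mathcal A^0-\mathcal B)Z,Z\rangle$, which is positive definite by \eqref{flux}. The other lateral fluxes are positive definite for large $C_*$. In particular, the image of $\mathcal D$ in the variables $(t,x)$ has spacelike lateral boundary. With \eqref{Jlow} we obtain
\[
E'\le\Big(\frac{C_3}{t^\sharp-t}+C_k\beta\Big)E+C_k\ell^2\beta^{-4},
\]
where \emph{$C_3$ is independent of $k$}. At $t=0$ we have $\mathsf T=I$, and \eqref{hod} gives $|\bW|\le C_k\beta^{M_0}$. Therefore $E\le C_k\beta^{2M_0-5}d^{-C_3}$.

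Fix an integer $n\ge C_3/2+1$. By \eqref{Jlow},
\[
\|\partial^\alpha W(t)\|_{L^2}\le C_k\beta^{M_0-3}d(t)^{1/2-n},\qquad|\alpha|\le k .
\]
Now $\partial$ includes $\partial_t$, and the time slices shrink. So an integration in time gains one power of $d$, at the cost of one derivative and a factor $C/\beta$. After $n$ integrations the bound is uniform in $t$. By Sobolev's inequality,
\[
|\partial^\alpha W|\le C_k\beta^{M_0-n-5},\qquad|\alpha|\le k-n-2 .
\]
Take $k=2n+8$ and $M_0=n+16$. For small $\beta$ this improves \eqref{boot}.

\emph{Step 4: the shock.} As long as $J$ is bounded below, $V$ is Lipschitz in the variables $(t,x)$ and can be continued. At $t=2/\beta$, $z=\beta^2t$ we would have $J=-1+o(1)$. Hence there is $T_*<2/\beta$ such that \eqref{boot} holds for $t<T_*$ and $\inf J\to0$ as $t\uparrow T_*$.

With $\mathbf n=(1,-t\partial_yV_1)$, the physical gradient is $J^{-1}\mathbf n\,\partial_z+(0,\partial_y)$. The velocity $u_1$ increases along $e_1$. So $\di u\le-c_0\beta/J$ for $z\le2$. Up to bounded tangential derivatives, $D_t=J^{-1}(-c+O(\beta))\partial_z$. The momentum equation $\rho D_tu+\nabla P=0$ therefore gives $\mathbf n\times\partial_zu=O(J)$. Thus $\curl u$ is bounded.
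\end{proof}

The wave \eqref{limit} is not a simple wave to the precision that Lemma \ref{shock} requires. It becomes one after the slower components have fallen behind.

\begin{lemma}\label{simple}
Let $V^\natural(x_1)=e^{-x_1}e_1+O(e^{-(1+\vartheta)x_1})$ with all derivatives as $x_1\to\infty$, where $\vartheta>0$. Let $D$ be large, $\beta=e^{-D}$ and $\ell\le\beta^{M_0+4}$. Suppose that smooth data satisfy $\|V(0)-V^\natural\|_{C^{k+2}}\le\beta^{M_0+4}$ on the box
\[
Q'=\{-3\le x_1-D\le2\beta^{-2},\ |x_2|,|x_3|\le2\beta^{-2}\}.
\]
Then the conclusion of Lemma \ref{shock} holds, with $Q'$ in place of $Q$ and $T_*<D^2+2/\beta$.
\end{lemma}
\begin{proof}
Shift $x_1=D$ to the origin. Let $\chi_1$ be a cut-off function which is $0$ for $x_1\le-4$ and $1$ for $x_1\ge-3$. Let $\tilde V(t,x_1)$ solve the undamped system with data $\chi_1V^\natural$. Since $A^1(0)e_1=0$, the function $\beta\chi_1e^{-x_1}e_1$ is a steady solution up to $O(\beta^2)$. Energy estimates give, for every $j$ and $t\le D^2$,
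\[
\|\tilde V(t)-\beta\chi_1e^{-x_1}e_1\|_j\le C_j(\beta^{1+\vartheta}+\beta^2D^2)=o(\beta).
\]

On the axis, $e_1$ is an eigenvector of $(A^0)^{-1}A^1$. Hence $\tilde V'$ solves a homogeneous system
\[
\partial_t\tilde V'+\mathsf A(\tilde V_1)\partial_1\tilde V'=O(\beta)|\tilde V'| .
\]
Here $\mathsf A$ is the map induced on $\RR^9/\RR e_1$. It is self-adjoint for the quotient of the scalar product $A^0$, and its eigenvalues are negative and bounded away from zero. The $L^2$-estimate with the measure $e^{x_1}\dif x_1$ therefore gives exponential decay in time. At $t=D^2$, $\tilde V'$ is $O(e^{-c_0D^2})$ in $L^2(\{x_1>-1\})$. By interpolation it is smaller than any power of $\beta$ in every $C^j([0,\infty))$. Put $\psi=\tilde V_1(D^2)/\beta$.

Finally, compare $V$ with $\tilde V$ for $t\le D^2$ in a domain of determinacy over $Q'$. Its rear face may move with speed $O(\beta)$, because $A^1(0)\le0$. So its slice at $t=D^2$ contains $Q$. The growth rate in the $H^{k+2}$-energy estimate is $O(\beta)$, and $Q'$ has volume $O(\beta^{-6})$. Hence the solution exists there, and $\|V-\tilde V\|_{C^k}\le C\beta^{M_0+1}$. Lemma \ref{shock} applies from the time $D^2$ on.
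\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k,M_0$ from Lemma \ref{shock}, and put $k_0=k+2$, $s_*=k+4$. Given $s$ and $\delta$, fix $a$ so small that Proposition \ref{reach} applies and
\[
2C_sa<\delta,\qquad \frac1{10\nu}\ge M_0+5 .
\]
Multiply the variables $(t,X)$ by $\nu$, which only replaces $\ell$ by $\ell/\nu$, and translate in $x_1$. Since $\Gamma'>0$, the limit \eqref{limit} takes the form $V^\natural(x_1)+O(e^{-(M_0+5)x_1})$ in $C^{k_0}$, with $V^\natural$ as in Lemma \ref{simple}. Fix $D$ large. Then the limit is within $\frac13\beta^{M_0+4}$ of $V^\natural$ in $C^{k_0}(Q')$, and the amplitude $O(\beta)$ in Lemma \ref{simple} is less than $\delta$.

The box $Q'$ is now fixed. Choose $\ell$ in the sequence of Proposition \ref{reach} so small that $\ell/\nu\le\beta^{M_0+4}$, that $V_\ell(t_\ell)$ is within $\frac23\beta^{M_0+4}$ of $V^\natural$ on $Q'$, and that $Q'$ embeds in $\Omega$. Let $t_*$ be the time $t_\ell$ in the original variables.

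By continuous dependence, $V_\ell(0)$ has an open neighborhood $\mathcal O$ in the $\delta$-ball of $H^s$ whose solutions exist beyond $t_*$ and satisfy the closeness condition of Lemma \ref{simple} at that time. For smooth $V_0\in\mathcal O$, the lemma provides $\mathcal K$ and $T_*$. By uniqueness in $\mathcal K$, no classical solution with these data exists on $[0,T_*]\times\Omega$. This proves (ii).

The resulting bound on $T(V_0)$ is uniform over the smooth data in $\mathcal O$. These are dense, and the lifespan is lower semicontinuous. This proves (i).
\end{proof}

\section{Remark on the scope of the result}
Condition \eqref{hyp} enters only through Lemmas \ref{sym} and \ref{gnl}. The theorem holds whenever the two explicit expressions in their proofs are positive. We do not treat the remaining parameters.

We do not control the shear layer after the time $t_*$. It could become singular before $T_*$, outside $\mathcal K$. This is why the theorem asserts $T(V_0)\le T_*$ and not equality. Since the proof uses compactness, it gives no explicit bound for the lifespan in terms of $\delta$.

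Periodicity in $x_3$ is what gives the $x_3$-independent background a small Sobolev norm. The argument does not cover $H^s$-small data in $\RR^3$. Nor does it cover two dimensions, where no velocity component is passively transported.

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, {\it Blowup for nonlinear hyperbolic equations}, Birkh\"auser, Boston (1995).
\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M.P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.
\bibitem{Ba} J. B\"arlin, Formation of singularities in solutions to nonlinear hyperbolic systems with general sources, {\it Nonlinear Anal. Real World Appl.} {\bf 73} (2023), 103901.
\bibitem{BS} S. Benzoni-Gavage and D. Serre, {\it Multi-dimensional hyperbolic partial differential equations}, Clarendon Press, Oxford (2007).
\bibitem{Ch} D. Christodoulou, {\it The formation of shocks in 3-dimensional fluids}, EMS, Z\"urich (2007).
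\bibitem{Da} C. Darwin, Note on hydrodynamics, {\it Proc. Cambridge Philos. Soc.} {\bf 49} (1953), 342-354.
\bibitem{DM} R.J. DiPerna and A.J. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, {\it Comm. Math. Phys.} {\bf 108} (1987), 667-689.
\bibitem{DR} P.G. Drazin and W.H. Reid, {\it Hydrodynamic stability}, Cambridge University Press (1981).
\bibitem{Fr} H. Freist\"uhler, Formation of singularities in solutions to Ruggeri's hyperbolic Navier-Stokes equations, arXiv:2305.05426.
\bibitem{GoS} I.C. Gohberg and E.I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, {\it Math. USSR Sb.} {\bf 13} (1971), 603-625.
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, {\it Comm. Pure Appl. Math.} {\bf 53} (2000), 1067-1091.
\bibitem{GS} Y. Guo and W.A. Strauss, Instability of periodic BGK equilibria, {\it Comm. Pure Appl. Math.} {\bf 48} (1995), 861-894.
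\bibitem{HeRW} B. Helffer, D. Robert and X.P. Wang, Semiclassical analysis of a nonlinear eigenvalue problem and non analytic hypoellipticity, arXiv:math/0304201.
\bibitem{HR1} Y. Hu and R. Racke, Hyperbolic compressible Navier-Stokes equations, {\it J. Differential Equations} {\bf 269} (2020), 3196-3220.
\bibitem{HR} Y. Hu and R. Racke, Global existence versus blow-up for multidimensional hyperbolized compressible Navier-Stokes equations, {\it SIAM J. Math. Anal.} {\bf 55} (2023).
\bibitem{HRW} Y. Hu, R. Racke and N. Wang, Formation of singularities for one-dimensional relaxed compressible Navier-Stokes equations, {\it J. Differential Equations} {\bf 327} (2022), 145-165.
\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, {\it Arch. Rational Mech. Anal.} {\bf 58} (1975), 181-205.
\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang and P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843.
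\bibitem{La} H. Lamb, {\it Hydrodynamics}, 6th edition, Cambridge University Press (1932).
\bibitem{Li} M.J. Lighthill, On sound generated aerodynamically I, {\it Proc. Roy. Soc. London A} {\bf 211} (1952), 564-587.
\bibitem{Ma} A. Majda, {\it Compressible fluid flow and systems of conservation laws in several space variables}, Springer, New York (1984).
\bibitem{MN} C. Mascia and R. Natalini, On relaxation hyperbolic systems violating the Shizuta-Kawashima condition, {\it Arch. Rational Mech. Anal.} {\bf 195} (2010), 729-762.
\bibitem{OA} OpenAI, Finite time blowup for the Euler equation, preprint (2026).
\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, {\it Trans. Amer. Math. Soc.} {\bf 284} (1984), 847-857.
\bibitem{Ro} D. Robert, Non linear eigenvalue problems, arXiv:math-ph/0412015.
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, {\it Hokkaido Math. J.} {\bf 14} (1985), 249-275.
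\bibitem{Si} T.C. Sideris, Formation of singularities in three-dimensional compressible fluids, {\it Comm. Math. Phys.} {\bf 101} (1985), 475-485.
\bibitem{Sim} B. Simon, {\it Trace ideals and their applications}, 2nd edition, AMS, Providence (2005).
\bibitem{Sp} J. Speck, Shock formation for 2D quasilinear wave systems featuring multiple speeds: blowup for the fastest wave, with non-trivial interactions up to the singularity, {\it Ann. PDE} {\bf 4} (2018).
\bibitem{Y} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, {\it Arch. Rational Mech. Anal.} {\bf 172} (2004), 247-266.
\bibitem{Ze} Y. Zeng, Gas dynamics in thermal nonequilibrium and general hyperbolic systems with relaxation, {\it Arch. Rational Mech. Anal.} {\bf 150} (1999), 225-279.
\bibitem{Zh} Q. Zhao, Gradient catastrophe for solutions to the hyperbolic Navier-Stokes equations, arXiv:2604.13837.
\end{thebibliography}
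\end{document}
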